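\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Proof{\medskip\noindent{\bf Proof: }}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\bA{\mathbf{A}}
\def\Cp{\mathbf{C}_p}
\def\Dp{\mathbf{D}_p}
\def\pc{^{\wedge}_{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

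\title[Homotopy invariance of spaces of commuting elements]
{Homotopy invariance, maps between classifying spaces and commuting
elements in Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that spaces of commuting elements in a compact connected Lie
group $G$ can be recovered from the classifying space $BG$. At every prime
$p$, including those that divide the order of the Weyl group, a formula in
terms of the $p$-completion of $BG$ is given for the components of
$\Hom(\Z^n,G)$ that contain a tuple of $p$-power order. As a consequence an
arbitrary map $BG\to BH$, with $H$ simply connected, induces maps between
the identity components of the spaces of commuting elements. For simply
connected groups the stable homotopy types of these components are
classified at odd primes. Spaces of commuting elements are also constructed
for all connected $p$-compact groups.
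\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl
group $W$. The commuting $n$-tuples in $G$ form a compact real algebraic set
$\Hom(\Z^n,G)\subset G^n$, and the component of the trivial tuple is denoted
by $\Hom(\Z^n,G)_1$. A main aim of Adem, Cohen and G\'omez in \cite{ACG} was
to determine the stable homotopy types of these spaces. They split after one
suspension \cite{AC,ACG}, and the factors are known when $G$ has rank one.
In any rank, Baird \cite{Baird} proved that the conjugation map
\[
G/T\times_W T^n\to \Hom(\Z^n,G)_1
\]
is a homology isomorphism once $|W|$ is inverted. The primes dividing $|W|$
are much harder. Each of them occurs as a torsion prime for $n\ge 2$
\cite{KT,GH}, and the finer splitting found for unitary groups in \cite{AGG}
fails if they are not inverted.

This paper determines what the homotopy type depends on at such primes. The
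equation $xy=yx$ has no evident meaning in homotopy theory, and a map
$BG\to BH$ is in general not homotopic to one induced by a homomorphism.
Nevertheless, it turns out that the spaces of strictly commuting tuples are
functors of the classifying space.

\medskip

Fix a prime $p$ and let $\Hom_p(\Z^n,G)$ be the union of the components of
$\Hom(\Z^n,G)$ that contain a tuple of elements of $p$-power order. It always
contains the identity component. Let $\Dp$ be the category of groups of the
form $(\Z/p^\infty)^r\times\pi$, with $\pi$ a finite abelian $p$-group. For a
pointed space $Y$ consider the homotopy coend
\[
\cH_n(Y)=\int^{A\in\Dp}\Map_*(BA,Y)\times\Omega\big((BA^n)\pc\big),
\]
and let $\cL_n(Y)$ be defined in the same way with unpointed maps.

\begin{theorem}\label{main}
For every compact connected Lie group $G$, every prime $p$ and every
$n\ge 1$ there are homotopy equivalences
\begin{align*}
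\Hom_p(\Z^n,G)\pc&\simeq \cH_n(BG\pc)\pc,\\
\big(\Hom_p(\Z^n,G)_{hG}\big)\pc&\simeq \cL_n(BG\pc)\pc .
\end{align*}
They are natural for homomorphisms of the groups $\Z^n$ and $G$, and the
second one is an equivalence over $BG\pc$. In particular every map
$f:BG\pc\to BH\pc$ induces maps
$f_n:\Hom_p(\Z^n,G)\pc\to\Hom_p(\Z^n,H)\pc$. These preserve the identity
components, and $f_1\simeq\Omega f$.
\end{theorem}

The maps at the different primes can be assembled into an integral one.

\begin{theorem}\label{integral}
Let $G$ and $H$ be compact connected Lie groups with $H$ simply connected,
and let $N\ge 1$. Every map $f:BG\to BH[1/N]$ determines homotopy classes
\[
f_n:\Hom(\Z^n,G)_1\to\Hom(\Z^n,H)_1[1/N].
\]
They are compatible with composition and with homomorphisms $\Z^m\to\Z^n$.
Moreover $f_1=\Omega f$, and $f_n$ is the usual map when $f$ is induced by a
homomorphism.
\end{theorem}

For example, unstable Adams operations act on the spaces $\Hom(\Z^n,H)_1$.
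Friedlander's equivalence $BSp(m)[1/2]\simeq BSpin(2m+1)[1/2]$ from
\cite{Friedlander} gives homotopy equivalences
\begin{equation}\label{BC}
\Hom(\Z^n,Sp(m))[1/2]\simeq\Hom(\Z^n,Spin(2m+1))_1[1/2]
\end{equation}
for all $m$ and $n$. These account for every coincidence among the stable
homotopy types, in the following sense.

\begin{theorem}\label{classification}
For simply connected compact Lie groups $G$ and $H$ the following are
equivalent.
\begin{enumerate}
\item $H$ is obtained from $G$ by exchanging simple factors $Sp(m)$ and
$Spin(2m+1)$.
\item $\Hom(\Z^n,G)_1[1/2]\simeq\Hom(\Z^n,H)_1[1/2]$ for all $n$.
\item For some odd prime $p$, the spaces $\Hom(\Z^n,G)_1$ and
$\Hom(\Z^n,H)_1$ are stably equivalent at $p$ for all $n$.
\item These spaces have the same rational Betti numbers for all $n$.
\end{enumerate}
\end{theorem}

For arbitrary connected $G$ and odd $p$, the homotopy type of
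$\Hom_p(\Z^n,G)\pc$ depends only on the action of $W$ on
$\pi_1T\otimes\Z_p$, and every stable factor of \cite{ACG} splits further at
$p$ into $p-1$ summands (Corollary \ref{rootdata}).

Finally, the formula in Theorem \ref{main} makes sense for the $p$-compact
groups of Dwyer and Wilkerson, where there are no group elements at all. Let
$\cH_n(Y)_1$ be the component of the base point, and write $H^*_{\Q_p}$ for
$H^*(-;\Z_p)\otimes\Q$.

\begin{theorem}\label{pcompact}
Let $X$ be a connected $p$-compact group with maximal torus $T$ and Weyl
group $W$. Then $H^*(\cH_n(BX)_1;\F_p)$ is finite, and
\[
H^*_{\Q_p}(\cH_n(BX)_1)\cong
\big(H^*_{\Q_p}(X/T)\otimes H^*_{\Q_p}(T^n)\big)^W .
\]
\end{theorem}

Thus Baird's formula is realized for every $p$-adic reflection group.

\medskip

The closest earlier result is due to Okay and Williams \cite{OW}. They proved
that the mod $p$ homotopy type of the classifying space for commutativity,
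the realization of $n\mapsto\Hom(\Z^n,G)$, depends only on that of $BG$.
Their proof replaces $\Z$ by the groups $\Z/p^k$. This is possible after
realization because $B\Z/p^\infty\to BS^1$ is a mod $p$ equivalence, but it
is not possible for the individual spaces, since $\Z/p^\infty\to S^1$ is not.
Following an idea of Adem and G\'omez \cite{AG}, they also wrote
$\Hom(\Z^n,G)$ as a homotopy colimit over abelian subgroups. Subgroups such
as the center of $SU(2)$ at $p=3$ are essential in that decomposition, but
they cannot be detected in $BG\pc$. The main step here is to show that such
subgroups can be discarded. It rests on an acyclicity result for spaces of
tori (Proposition \ref{acyclic}), proved by a transfer argument of the kind
introduced by Jackowski and McClure \cite{JM}. No closed formula for the mod
$p$ homology is claimed.

\section{The spaces $\cH_n(Y)$}

In this section the functors $\cH_n$ and $\cL_n$ are defined precisely, and
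a formal property of bar constructions is recorded.

\medskip

The Bousfield--Kan completion of $Y$ is denoted by $Y\pc$. A
\emph{$p$-equivalence} is a map inducing an isomorphism in mod $p$ homology.
Such a map becomes a homotopy equivalence after completion \cite[I.5.5]{BK}.
Mapping spaces and completions are formed using singular complexes. All
indexing categories are discrete, and essentially small categories are
replaced by small ones without comment.

Let $F$ be a contravariant and $M$ a covariant functor from a category $\cC$
to spaces. Their homotopy coend $B(F,\cC,M)$ is the fat realization of the
simplicial space
\[
[k]\mapsto\coprod_{c_0\to\cdots\to c_k}F(c_k)\times M(c_0).
\]
It preserves weak equivalences and $p$-equivalences in both variables, and
$B(F,\cC,\cC(c,-))\simeq F(c)$. If $F(c)$ is naturally a disjoint union of
subspaces $F(c)_\xi$, then $B(F,\cC,M)$ is also the bar construction of
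$(c,\xi)\mapsto F(c)_\xi$ and $M$ over the category of pairs $(c,\xi)$. The
same applies to $M$.

\begin{lemma}\label{adjoint}
For a functor $j:\cD\to\cC$, the map $B(Fj,\cD,Mj)\to B(F,\cC,M)$ is a weak
equivalence in each of the following cases.
\begin{enumerate}
\item $j$ has a left adjoint $l$, and $F$ takes the units $c\to jlc$ to weak
equivalences.
\item $j$ has a right adjoint $r$, and $M$ takes the counits $jrc\to c$ to
weak equivalences.
\end{enumerate}
\end{lemma}

\Proof
By its bar resolution, $M$ is a homotopy colimit of functors $\cC(c,-)$, and
both sides preserve homotopy colimits in $M$. So in (1) it may be assumed
that $M=\cC(c,-)$. Then $Mj=\cD(lc,-)$, and the map is equivalent to
$F(jlc)\to F(c)$. Part (2) is part (1) for the opposite categories.
\qed
\medskip

A compact abelian Lie group $A$ is \emph{$p$-toral} if $\pi_0A$ is a
$p$-group. Let $\Cp$ be the category of such groups and continuous
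homomorphisms. The $p$-power torsion of $A\in\Cp$ is a dense subgroup
$\check A\in\Dp$. For $A$ in either category put
\[
M_n(A)=\Omega\big((B\Hom(\Z^n,A))\pc\big).
\]
For $A\in\Cp$ the natural maps
\begin{equation}\label{Mn}
A^n\to M_n(A)\leftarrow M_n(\check A)
\end{equation}
are $p$-equivalences, as is seen by considering circles and finite
$p$-groups.

\begin{definition}
For a pointed connected space $Y$ define
\[
\cH_n(Y)=B(\Map_*(B-,Y),\Dp,M_n),\qquad
\cL_n(Y)=B(\Map(B-,Y),\Dp,M_n).
\]
\end{definition}

These are homotopy functors of $Y$ and contravariant functors of $\Z^n$. The
trivial group provides a base point. Evaluation at the base point of $BA$
gives a natural homotopy fibration
\[
\cH_n(Y)\to\cL_n(Y)\to Y,
\]
because homotopy colimits over $Y$ commute with homotopy fibers. There is
also a natural map $e:\cH_1(Y)\to\Omega(Y\pc)$, which sends $u:BA\to Y$ and
a loop $\gamma$ in $BA\pc$ to $u\pc\circ\gamma$.

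\begin{example}\label{torus}
If $T$ is a torus, then $\Map_*(BA,BT\pc)$ is homotopy discrete, with set of
components $\Hom(A,\check T)$. Hence $\cH_n(BT\pc)\simeq M_n(\check T)$,
naturally for all homomorphisms $\check T\to\check T'$.
\end{example}

\section{Abelian $p$-toral subgroups}

In this section a finite category of subgroups of $G$ is introduced, and the
space $\Hom_p(\Z^n,G)$ is described in terms of $p$-toral subgroups.

\medskip

A compact abelian Lie group $D$ is a product $D^{(p)}\times D'$, where
$D^{(p)}$ is its largest $p$-toral subgroup and $D'$ is finite of order prime
to $p$. For an abelian $p$-toral subgroup $A\le G$ put
\[
A^\bullet=Z(C_G(A))^{(p)} .
\]
Since $Z(C_G(A))=C_G(C_G(A))$, it follows that
\begin{equation}\label{bullet}
A\le A^\bullet,\qquad C_G(A^\bullet)=C_G(A),\qquad
A_1\le A_2\ \Rightarrow\ A_1^\bullet\le A_2^\bullet .
\end{equation}
The group $A$ is called \emph{saturated} if $A=A^\bullet$. Every $A^\bullet$
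is saturated. Similar closure operations are used in \cite{BLO}.

Let $\cQ$ be the category whose objects are representatives of the conjugacy
classes of saturated subgroups, and whose morphisms are the homomorphisms
induced by conjugation in $G$. Let $F(A)\cong G/C_G(A)$ be the space of
homomorphisms $A\to G$ conjugate to the inclusion. This is a contravariant
functor on $\cQ$.

\begin{lemma}\label{finite}
The centralizers of abelian subgroups of $G$ form finitely many conjugacy
classes, and a conjugacy class of elements meets an abelian subgroup in a
finite set. In particular $\cQ$ is a finite category.
\end{lemma}

\Proof
Embed $G$ in $U(d)$. A closed abelian subgroup is diagonalizable. It is
therefore topologically generated by $d$ elements, and it has only finitely
many elements with given eigenvalues. Its centralizer is an isotropy group of
the compact $G$-manifold $G^d$, which has finitely many orbit types. Finally,
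a saturated subgroup is determined by its centralizer, and a morphism is
determined by the images of topological generators.
\qed
\medskip

The following notation is used for a commuting tuple $x$. Let $E$ be the
closed subgroup generated by its entries, write $E=E^{(p)}\times E'$, and let
$K$ be the identity component of $C_G(E)$.

\begin{lemma}\label{EK}
Suppose that $E$ lies in some abelian $p$-toral subgroup.
\begin{enumerate}
\item For every such subgroup $A$, $E'\le A_0\le K$. In particular $E'$ is a
central subgroup of $K$.
\item If $S$ is a torus with $E'\le S\le K$, then $SE$ is abelian and
$p$-toral.
\end{enumerate}
\end{lemma}

\Proof
The group $A$ centralizes $E$, and $E'$ maps trivially to the $p$-group
$\pi_0A$. This gives (1). For (2), note that $SE=SE^{(p)}$.
\qed

\begin{proposition}\label{components}
The space $\Hom_p(\Z^n,G)$ consists of the tuples whose entries lie in an
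abelian $p$-toral subgroup of $G$.
\end{proposition}

\Proof
Let $P$ be the set of such tuples. Any commuting tuple $x$ lies in $D^n$ for
$D=Z(C_G(x))$. By Lemma \ref{finite}, $\Hom(\Z^n,G)$ is therefore a finite
union of closed connected sets $G\cdot(bD_0^n)$, with $D$ closed abelian and
$b\in D^n$.

Suppose that $bD_0^n$ contains some $x\in P$. Then $D_0$ lies in a maximal
torus $S$ of $K$, and $S$ contains the central subgroup $E'$. By Lemma
\ref{EK}, $bD_0^n=xD_0^n\subset(SE)^n\subset P$. So each of the sets above is
contained in $P$ or is disjoint from it, and $P$ is a union of components.

For $A\in\Cp$, every component of $A^n$ contains a tuple of $p$-power order.
Conversely, a commuting tuple of $p$-power order generates a finite
$p$-group. Hence $P=\Hom_p(\Z^n,G)$.
\qed

\section{Tori containing a central subgroup}

In this section the acyclicity result behind Theorem \ref{main} is proved.

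\medskip

Let $K\le G$ be closed and connected, and let $\cS$ be a set of closed
abelian subgroups of $G$. Denote by $\bA_K(\cS)$ the category with objects
$\cS$ whose morphisms are the homomorphisms induced by conjugation in $K$.
Let $F_K(A)\cong K/C_K(A)$ be the $K$-orbit of the inclusion $A\to G$, and put
\[
\cE_K(\cS)=B(F_K,\bA_K(\cS),*).
\]

\begin{proposition}\label{acyclic}
Let $Z$ be a finite central subgroup of $K$ of order prime to $p$, and let
$\cT$ be the set of tori of $K$ that contain $Z$. Then
$\widetilde H^*(\cE_K(\cT);\Z_{(p)})=0$.
\end{proposition}

\Proof
In this proof $T$ and $W$ refer to $K$, and coefficients are in $\Z_{(p)}$.
Note that $Z\le T^W$. Put $V^t=H^t(F_K(T))=H^t(K/T)$.

For $S\in\cT$, conjugacy of maximal tori in $K$ and in $C_K(S)$ shows that
$\Mor(S,T)$ is a transitive $W$-set. The stabilizer of $\iota:S\to T$ is the
Weyl group $W_L$ of the connected group $L=C_K(\iota S)$. The flag manifolds
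$K/L$ and $L/T$ have free cohomology concentrated in even degrees. So the
Serre spectral sequence of $K/T\to K/L$ collapses, and $H^t(K/L)\to V^t$ is
injective with torsion-free cokernel. Its image is $(V^t)^{W_L}$, since this
is true rationally. Therefore the maps $F_K(\iota)^*$ give a natural
isomorphism
\[
H^t(F_K(S))\cong\Map_W(\Mor(S,T),V^t).
\]

Let $X$ be the nerve of the category of objects of $\bA_K(\cT)$ over $T$,
with $W$ acting by composition. Its $s$-simplices are the chains
$S_0\to\cdots\to S_s\to T$. The skeletal spectral sequence for the cohomology
of $\cE_K(\cT)$ thus has
\[
E_1^{s,t}=\Map_W(X_s,V^t).
\]

Let $P$ be a Sylow $p$-subgroup of $W$ and let $U\le P$. For $z\in Z$,
\[
z^{|U|}=\prod_{u\in U}u(z).
\]
The norm map $t\mapsto\prod_u u(t)$ carries the connected group $T$ into
$(T^U)_0$. As $|U|$ is prime to the order of $z$, it follows that
$Z\le(T^U)_0$, that is, $(T^U)_0\in\cT$. Now $X^U$ is the nerve of the full
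subcategory of those $\iota:S\to T$ whose image lies in $(T^U)_0$. The
inclusion of $(T^U)_0$ is a terminal object of this subcategory. Hence $X^U$
is contractible for every $U\le P$, and so $X$ is $P$-equivariantly
contractible.

Consequently the complex $\Map_P(X_\bullet,V^t)$ has no cohomology in
positive degrees. Averaging over $W/P$ shows that $\Map_W(X_\bullet,V^t)$ is
a direct summand of it. Thus $E_2^{s,t}=0$ for $s>0$. Since $X$ is connected,
$E_2^{0,t}=(V^t)^W$. This is $\Z_{(p)}$ for $t=0$ and zero otherwise, because
$V^t$ is torsion-free and has no rational invariants for $t>0$.
\qed

\begin{example}
For $K=SU(2)$, $Z=\{\pm1\}$ and $p$ odd, $\cE_K(\cT)$ is the real projective
plane up to homotopy. So these spaces need not be contractible.
\end{example}

\begin{corollary}\label{fiber}
Let $x\in\Hom_p(\Z^n,G)$, with $E$ and $K$ as in Lemma \ref{EK}, and let
$\cS_x$ be the set of saturated subgroups of $G$ containing $E$. Then
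$\widetilde H^*(\cE_K(\cS_x);\Z_{(p)})=0$.
\end{corollary}

\Proof
Let $\cT$ be the set of tori of $K$ containing $E'$. By Lemma \ref{EK} there
are assignments
\[
\cT\to\cS_x,\quad S\mapsto jS=(SE)^\bullet,\qquad\qquad
\cS_x\to\cT,\quad A\mapsto A_0 .
\]
As $K$ centralizes $E$, (\ref{bullet}) gives $C_K(jS)=C_K(S)$. It also shows,
for $k\in K$ and $A\in\cS_x$, that $k(jS)k^{-1}\le A$ if and only if
$kSk^{-1}\le A_0$. So $j$ is a functor $\bA_K(\cT)\to\bA_K(\cS_x)$ with right
adjoint $A\mapsto A_0$, and restriction is a natural homeomorphism
$F_K(jS)\cong F_K(S)$. By Lemma \ref{adjoint}(2),
$\cE_K(\cT)\simeq\cE_K(\cS_x)$. Now apply Proposition \ref{acyclic} with
$Z=E'$.
\qed

\section{Homotopy invariance}

In this section Theorem \ref{main} is proved. The first step is a $p$-local
model for $\Hom_p(\Z^n,G)$ indexed by the finite category $\cQ$.

\begin{theorem}\label{model}
The evaluation map
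\[
\varepsilon:B(F,\cQ,(-)^n)\to\Hom_p(\Z^n,G)
\]
induces an isomorphism in cohomology with $\Z_{(p)}$ coefficients. In
particular it is a $p$-equivalence.
\end{theorem}

\Proof
Let $Y_\bullet$ be the simplicial space underlying the source. A point of
$Y_k$ consists of a chain $A_0\to\cdots\to A_k$ in $\cQ$, an element
$\rho\in F(A_k)$ and a tuple $a_0\in A_0^n$. If $a_i$ denotes the image of
$a_0$ in $A_i^n$, then $\varepsilon$ sends this point to $\rho(a_k)$. The
image of $\varepsilon$ is $\Hom_p(\Z^n,G)$ by Proposition \ref{components}.
Fix $x$ in the image and let $Y_\bullet(x)$ be the simplicial subspace lying
over $x$.

For each $A\in\cQ$, only finitely many $a\in A^n$ are conjugate to $x$, by
Lemma \ref{finite}. For each of them, $\{\rho\in F(A):\rho(a)=x\}$ is a
single $C_G(E)$-orbit, and so it is a finite disjoint union of $K$-orbits.
Let $\cQ_x$ be the category of triples $(A,a,O)$, where $O$ is one of these
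$K$-orbits. A morphism $(A,a,O)\to(A',a',O')$ is a morphism $\phi$ of $\cQ$
with $\phi(a)=a'$ and $O'\circ\phi=O$. Then $Y_\bullet(x)$ is exactly the
simplicial space underlying $B(O,\cQ_x,*)$.

Choose $\rho_O\in O$ for each object. Sending $(A,a,O)$ to $\rho_O(A)$ and
$\phi$ to $\rho_{O'}\phi\rho_O^{-1}$ defines a functor
$\cQ_x\to\bA_K(\cS_x)$. It is fully faithful because $K$ fixes $x$, and it is
essentially surjective because every saturated subgroup is conjugate to an
object of $\cQ$. Under this equivalence the functor $O$ corresponds to $F_K$.
By Corollary \ref{fiber}, the realization of $Y_\bullet(x)$ is
$\Z_{(p)}$-acyclic.

All the spaces $Y_k$ and $Y_k(x)$ are finite disjoint unions of compact
manifolds. So the $m$-skeleta of their fat realizations are compact ANRs, as
is the algebraic set $\Hom_p(\Z^n,G)$, and singular cohomology agrees with
\v Cech cohomology for all of them. The restriction of $\varepsilon$ to the
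$m$-skeleton is a closed surjection. Its fiber over $x$ is the $m$-skeleton
for $Y_\bullet(x)$, whose reduced cohomology vanishes in degrees less than
$m$. By the Vietoris--Begle theorem \cite[Theorem 6.9.15]{Spanier}, this
restriction is a cohomology isomorphism in degrees less than $m$. Since $m$
is arbitrary, the theorem follows.
\qed
\medskip

The category $\cQ$ is not functorial in $G$, so it is enlarged next. For $A$
in $\Cp$ or $\Dp$, let $R(A)$ be the set of continuous homomorphisms
$A\to G$, topologized as the disjoint union of its conjugation orbits.

\begin{lemma}\label{enlarge}
For any functor $M$ on $\Cp$, respectively on $\Dp$, the natural map
\[
B(F,\cQ,M)\to B(R,\Cp,M),\quad\text{respectively}\quad
B(F,\cQ,M(\check{-}))\to B(R,\Dp,M),
\]
is a weak equivalence.
\end{lemma}

\Proof
Write the target as a bar construction over the category of pairs
$(A,[\rho])$, where $[\rho]$ is an orbit in $R(A)$. The closure of $\rho(A)$
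is abelian and $p$-toral. Let $A_\rho$ be its saturation. For $D\in\cQ$, the
morphisms from $(A,[\rho])$ to the pair determined by $D$ are the
homomorphisms $g\rho g^{-1}$ with image in $D$. By (\ref{bullet}) they
correspond to the cosets $gC_G(A_\rho)$ with $gA_\rho g^{-1}\le D$. So the
functor from $\cQ$ to pairs has a left adjoint, which sends $(A,[\rho])$ to
the representative of $A_\rho$. The units induce homeomorphisms of orbits,
because $C_G(A_\rho)=C_G(\rho(A))$. Now Lemma \ref{adjoint}(1) applies.
\qed
\medskip

The passage to classifying spaces uses the theorem of Dwyer and Zabrodsky
\cite{DZ}, in the form given in \cite[Theorem 3.2]{JMO}: for a finite
$p$-group $A$ the natural map
\[
\coprod_{[\rho]}BC_G(\rho)\pc\to\Map(BA,BG\pc)
\]
is a homotopy equivalence.

\begin{lemma}\label{DZ}
For $A\in\Dp$ the natural maps
\[
R(A)_{hG}\to\Map(BA,BG\pc)\quad\text{and}\quad R(A)\to\Map_*(BA,BG\pc)
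\]
are $p$-equivalences.
\end{lemma}

\Proof
Write $A$ as an increasing union of finite subgroups $A_k$, so that
$\Map(BA,BG\pc)$ is the homotopy limit of the spaces $\Map(BA_k,BG\pc)$. By
compactness of $G$, conjugacy classes of homomorphisms $\rho:A\to G$
correspond bijectively to compatible sequences of conjugacy classes on the
$A_k$. For each $\rho$ the groups $C_G(\rho(A_k))$ are eventually equal to
$C_G(\rho(A))$. The first assertion therefore follows from the finite case.
The second follows by comparing fibers over the simply connected spaces $BG$
and $BG\pc$.
\qed

\medskip\noindent{\bf Proof of Theorem \ref{main}: }
Consider the chain of maps
\begin{multline*}
\Hom_p(\Z^n,G)\leftarrow B(R,\Cp,(-)^n)\to B(R,\Cp,M_n)
\leftarrow B(R,\Cp,M_n(\check{-}))\\
\to B(R,\Dp,M_n)\to\cH_n(BG\pc).
\end{multline*}
The first is evaluation, and it is a $p$-equivalence by Theorem \ref{model}
and Lemma \ref{enlarge}. The next two are $p$-equivalences by (\ref{Mn}). The
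fourth is induced by $A\mapsto\check A$ and restriction of homomorphisms, and
it is a weak equivalence by the two parts of Lemma \ref{enlarge}. The last is
a $p$-equivalence by Lemma \ref{DZ}. All five preserve base points and are
natural in $\Z^n$ and in $G$.

The first four maps are $G$-equivariant, and Lemma \ref{DZ} gives a
$p$-equivalence
\[
B(R,\Dp,M_n)_{hG}=B(R(-)_{hG},\Dp,M_n)\to\cL_n(BG\pc)
\]
over $BG\to BG\pc$. This proves the second equivalence.

A map $f:BG\pc\to BH\pc$ may be taken to be pointed, uniquely up to pointed
homotopy, since the target is simply connected. Define $f_n=\cH_n(f)\pc$. For
$n=1$ the rule $(\rho,\gamma)\mapsto B\rho\circ\gamma$ maps all terms of the
chain compatibly to the loop space of the completion of $BG\pc$. On the left
this is the canonical map from $G$, and on the right it is $e$. The
naturality of $e$ gives $f_1\simeq\Omega f$.
\qed

\begin{remark}
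Let $C$ be a finite central $p$-subgroup of $G$. The space $B_n(G,C)$ of
almost commuting tuples studied in \cite{ACG} is the pullback of the covering
$G^n\to(G/C)^n$ to $\Hom(\Z^n,G/C)$. A $p$-equivalence remains one on passing
to principal $C^n$-coverings. So the $p$-completion of the part of $B_n(G,C)$
lying over $\Hom_p(\Z^n,G/C)$ depends only on the map $BG\pc\to B(G/C)\pc$.
\end{remark}

\begin{remark}
The restriction to $\Hom_p$ is necessary. The spaces $BSp(3)$ and $BSpin(7)$
are equivalent at odd primes, but $\Hom(\Z^3,Sp(3))$ is connected and
$\Hom(\Z^3,Spin(7))$ is not \cite{BFM}.

The theorem also has no analogue for the fundamental group $\pi$ of a closed
orientable surface of genus $g\ge3$. By \cite{AB}, the rational Poincar\'e
series of $\Hom(\pi,G)_{hG}$ is obtained from a series depending only on the
degrees of $W$ by subtracting a term for each unstable stratum $\mu$. That
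term begins in degree $2d_\mu$, where
$d_\mu=\sum_{\alpha(\mu)>0}(\alpha(\mu)+g-1)$. For $Spin(7)$ the stratum
$\mu=(1,0,0)$ has $d_\mu=5g$. For $Sp(3)$ the three maximal parabolic
subgroups give $d_\mu\ge5g+1$, $7g-2$ and $6g-2$, and the others give
$d_\mu>8(g-1)$. All of these exceed $5g$, so the two series differ.
\end{remark}

\section{Maps between classifying spaces}

In this section the maps $f_n$ are computed on maximal tori, and Theorem
\ref{integral} is deduced.

\medskip

Let $T'$ and $W'$ be a maximal torus and the Weyl group of $H$. Write
$i:BT\to BG$ for the inclusion and $q:G/T\times T^n\to\Hom(\Z^n,G)_1$ for the
conjugation map, and define $i'$ and $q'$ similarly. Given
$f:BG\pc\to BH\pc$, Lemma \ref{DZ} shows that the restriction of $f$ to
$B\check T$ is induced by a homomorphism $\check T\to H$. The closure of its
image is a torus. Hence there is a homomorphism $\phi:\check T\to\check T'$
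with $f\circ i\simeq i'\circ B\phi$ after completion. A choice of homotopy
gives a map of fibers $\bar f:(G/T)\pc\to(H/T')\pc$.

\begin{proposition}\label{ontori}
For any such choices, $f_n\circ q\simeq q'\circ(\bar f\times\phi^n)$ after
$p$-completion.
\end{proposition}

\Proof
All spaces in this proof are completed. Apply the functor
$Y\mapsto(\cL_n(Y)\to Y)$ to the homotopy commutative square formed by $f$,
$i$, $i'$ and $B\phi$. By the naturality in Theorem \ref{main}, $\cL_n(i)$ is
the map
\[
BT\times T^n=(G/T\times T^n)_{hG}\to\Hom_p(\Z^n,G)_{hG},
\]
which induces $q$ on the fibers over $BG$. The same holds for $i'$. The map
$\cL_n(B\phi):BT\times T^n\to BT'\times(T')^n$ covers $B\phi$, and it is
$\phi^n$ on fibers by Example \ref{torus}. Since $H^1(BT;\Z_p)=0$, it is
homotopic over $B\phi$ to $B\phi\times\phi^n$. The claim follows by passing
to the fibers over $BG$ and $BH$.
\qed

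\begin{lemma}\label{descent}
Suppose that a finite group $W$ acts freely on a connected finite complex
$Y$, and let $J$ be a simply connected rational space. Then
$[Y/W,J]\to[Y,J]^W$ is a bijection.
\end{lemma}

\Proof
The space $\Map(Y/W,J)$ is the homotopy fixed point space of $W$ on
$\Map(Y,J)$, and each component of $\Map(Y,J)$ is a nilpotent rational space
\cite{HMR}. Consider an invariant component, and use its Postnikov tower
refined by the lower central series of $\pi_1$. The obstructions to the
existence and uniqueness of a homotopy fixed point, and to lifting loops
through the tower of homotopy fixed points, lie in the positive degree
cohomology of $W$ with coefficients in rational vector spaces. These groups
vanish.
\qed

\medskip\noindent{\bf Proof of Theorem \ref{integral}: }
Put $X=\Hom(\Z^n,G)_1$ and $Z=\Hom(\Z^n,H)_1$. These are finite complexes,
and $Z$ is simply connected by \cite{GPS}. Let
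$\widehat Z=\prod_{p\nmid N}Z\pc$. For a connected finite complex $Y$, the
arithmetic square \cite[VI.8.1]{BK}, \cite{Sullivan} shows that
\[
[Y,Z[1/N]]\to[Y,\widehat Z]
\]
is injective. Its image consists of the classes whose image in
$[Y,\widehat Z_\Q]$ lifts to $[Y,Z_\Q]$. Theorem \ref{main}, applied at all
$p\nmid N$, provides a class $\hat f\in[X,\widehat Z]$. It is enough to show
that $\hat f$ lies in this image, since the stated properties of $f_n$ then
follow from injectivity.

Adams and Mahmud \cite{AM} proved that for a map $BG\to BH[1/N]$ there is a
linear map $\phi:\pi_1T\otimes\Q\to\pi_1T'\otimes\Q$ that induces $f^*$ on
the rings of invariant polynomials. For $p\nmid N$ let $\phi_p$ be the
homomorphism of tori associated above to $f\pc$. Then $\phi$ and $\phi_p$
have the same effect on $W'$-invariant polynomials. Invariants separate
orbits, and a $\Q_p$-vector space is not a finite union of proper subspaces.
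So $\phi=w\phi_p$ for some $w\in W'$. It follows that $\phi$ maps $\pi_1T$
into $\pi_1T'[1/N]$, and that the two maps
\[
f\circ i,\ \ i'\circ B\phi:\ BT\to BH[1/N]
\]
agree rationally and after completion at each $p\nmid N$. The obstruction to
gluing these homotopies lies in a fundamental group of
$\Map(BT,\widehat{BH}_\Q)$. This group vanishes, since $\widehat{BH}_\Q$ is a
product of even Eilenberg--MacLane spaces and $BT$ has no odd cohomology.
Hence the two maps are homotopic, and a homotopy gives
$\bar f:G/T\to(H/T')[1/N]$.

Now let $Y=G/T\times T^n$ and
\[
g=q'\circ(\bar f\times\phi^n):Y\to Z[1/N].
\]
By Proposition \ref{ontori} the image of $g$ in $[Y,\widehat Z]$ is
$\hat f\circ q$. This class is $W$-invariant, so by injectivity the class of
$g$ is $W$-invariant too. The map $Y/W\to X$ is a rational homology
isomorphism \cite{Baird}. Therefore Lemma \ref{descent} gives
$[X,J]=[Y,J]^W$ for $J=Z_\Q$ and for $J=\widehat Z_\Q$. The first equality
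shows that $g$ descends to a class in $[X,Z_\Q]$. The second shows that this
class and $\hat f$ have the same image in $[X,\widehat Z_\Q]$.
\qed
\medskip

Applying the theorem to Friedlander's equivalence and to its inverse gives
(\ref{BC}). The space $\Hom(\Z^n,Sp(m))$ needs no subscript because it is
connected \cite{AC}.

\section{Stable homotopy types}

In this section Theorem \ref{classification} is proved and the splitting of
\cite{ACG} is refined at odd primes.

\medskip

Suppose that $W$ has degrees $d_1,\dots,d_r$. For a polynomial $\chi$ let
$m_\chi$ be the proportion of $w\in W$ with $\det(1-tw)=\chi(t)$. Such a
$\chi$ has the form $\pm\prod_d\Phi_d^{e_d}$, with $\Phi_d$ the cyclotomic
polynomials. Write $x^\chi=\prod_dx_d^{e_d}$ and
\[
\Theta_W=\sum_\chi m_\chi x^\chi\in\Q[x_1,x_2,\dots].
\]
The next lemma is close to a result of Garge \cite{Garge}, who considered the
set of characteristic polynomials without multiplicities.

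\begin{lemma}\label{theta}
The polynomial $\Theta_W$ determines the irreducible components of the root
system, up to exchanging $B_m$ and $C_m$.
\end{lemma}

\Proof
Suppose first that $W$ is irreducible with Coxeter number $h$. Exactly one
degree is divisible by $h$. By \cite[Theorems 3.4 and 4.2]{Springer}, the
elements with a primitive $h$-th root of unity as an eigenvalue are the
Coxeter elements, and this eigenvalue is simple. Coxeter elements are all
conjugate and do not have the eigenvalue $1$. Hence
\[
\Theta_W=c\,x_h\,x^\mu+\Theta',
\]
where $c\ne0$, the monomial $x^\mu$ involves neither $x_1$ nor $x_h$, and
$\Theta'$ does not involve $x_h$. The identity contributes the term
$x_1^r/|W|$ to $\Theta'$, so $x^\mu$ and $\Theta'$ are coprime. Thus
$\Theta_W$ is irreducible.

In general $\Theta_W$ is the product of the polynomials of the irreducible
factors of $W$, each of which has coefficient sum $1$. Unique factorization
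recovers these polynomials. Each of them determines the degrees of its factor
by Molien's formula $\sum_\chi m_\chi/\chi(t)=\prod_i(1-t^{d_i})^{-1}$. The
degrees determine an irreducible root system up to exchanging $B_m$ and
$C_m$.
\qed

\medskip\noindent{\bf Proof of Theorem \ref{classification}: }
The functor $\Hom(\Z^n,-)_1$ preserves products, so (1) implies (2) by
(\ref{BC}). Clearly (2) implies (3), and (3) implies (4). By the formula of
Ramras and Stafa \cite{RS}, the rational Poincar\'e polynomial of
$\Hom(\Z^n,G)_1$ is
\[
\sum_\chi\frac{m_\chi\prod_i(1-t^{2d_i})}{\chi(t^2)}\,\chi(-t)^n .
\]
The polynomials $\chi(-t)$ are distinct and nonzero. If (4) holds, a
Vandermonde argument over $\Q(t)$ shows that $m_\chi\prod_i(1-t^{2d_i})$ is
the same for $G$ and $H$, for every $\chi$. Setting $t=0$ gives
$\Theta_W=\Theta_{W'}$, and (1) follows from Lemma \ref{theta}.
\qed
\medskip

The prime $2$ has to be inverted already for $n=1$, since $Spin(2m+1)$ has
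$2$-torsion in its homology for $m\ge3$ and $Sp(m)$ does not.

\begin{corollary}\label{rootdata}
Let $G$ be a compact connected Lie group and $p$ an odd prime.
\begin{enumerate}
\item The homotopy type of $\Hom_p(\Z^n,G)\pc$ depends only on the reflection
group $(W,\pi_1T\otimes\Z_p)$.
\item There is a splitting
\[
\big(\Sigma^\infty\Hom_p(\Z^n,G)_+\big)\pc\simeq\bigvee_{j\in\Z/(p-1)}X_j,
\]
natural in $\Z^n$ up to homotopy. On the identity component,
$H^*_{\Q_p}(X_j)$ is the sum of the groups
$(H^{2a}(G/T;\Q_p)\otimes H^b(T^n;\Q_p))^W$ with $a+b\equiv j$ modulo $p-1$.
\end{enumerate}
\end{corollary}

\Proof
Put $L=\pi_1T\otimes\Z_p$. By \cite[Theorem 1.1]{AGMV}, the space $BG\pc$ is
determined by $(W,L)$, and its group of homotopy classes of self-equivalences
is $N_{GL(L)}(W)/W$. So (1) follows from Theorem \ref{main}.

Let $\zeta\in\Z_p$ be a primitive $(p-1)$-st root of unity, and let $f$ be
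the self-equivalence corresponding to the scalar $\zeta$. Then $f_n^{p-1}$ is
homotopic to the identity. The orthogonal idempotents
\[
\frac1{p-1}\sum_{k=0}^{p-2}\zeta^{-jk}f_n^k
\]
split the completed suspension spectrum. They commute with the maps induced
by homomorphisms of $\Z^n$. The ring $H^*(G/T;\Q_p)$ is generated by the
image of $H^2(BT;\Q_p)$, so Proposition \ref{ontori} shows that $f_n$ acts by
$\zeta^{a+b}$ on the indicated summand.
\qed
\medskip

The stable factors in \cite{AC,ACG} are the images of idempotents built from
the coordinate projections of $\Z^n$. So they inherit the splitting in (2),
and they are preserved by the maps in Theorems \ref{main} and \ref{integral}.
For $p=2$, part (1) holds with the $\Z_2$-root datum in place of the
reflection group, by \cite{AnG}.

\section{Commuting elements in $p$-compact groups}

In this section Theorem \ref{pcompact} is proved.

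\medskip

Let $X$ be a connected $p$-compact group, and let $i:B\check T\to BX$ be the
discrete approximation to a maximal torus. For $A\in\Dp$ and
$\rho:BA\to BX$, put $BC(\rho)=\Map(BA,BX)_\rho$, and let $F(\rho)$ be the
corresponding component of $\Map_*(BA,BX)$. For $A\le\check T$, the symbols
$C(A)$ and $F(A)$ refer to the restriction of $i$. The map $\rho$ is
\emph{toral} if it is homotopic to some $i\circ B\phi$. A space is
\emph{$\F_p$-finite} if its total mod $p$ cohomology is finite. The following
standard facts are taken from \cite{DW1,DW2,DW3}.

\begin{enumerate}
\item[(a)] $C(\rho)$ is a $p$-compact group, and the fiber $F(\rho)$ of
$BC(\rho)\to BX$ is $\F_p$-finite. A map $BY\to BX$ of $p$-compact groups has
$\F_p$-finite fiber if and only if no essential map $B\Z/p\to BY$ becomes
null in $BX$.
\item[(b)] Let $\Gamma$ be an extension of a finite $p$-group by a group in
$\Dp$, and let $v:B\Gamma\to BX$. The elements $g$ such that $v$ is null on
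$B\langle g\rangle$ form a normal subgroup $\ker v$, and $\ker i$ is trivial.
For a surjection $A\to A'$ in $\Dp$, the map $\Map(BA',BX)\to\Map(BA,BX)$ is
an equivalence onto a union of components.
\item[(c)] $i\circ B\phi\simeq i\circ B\psi$ if and only if $\psi=w\phi$ for
some $w\in W$.
\item[(d)] For $A\le\check T$, the torus $T$ is maximal in $C(A)$. So if
$D\in\Dp$ is divisible, every map $BD\to BC(A)$ comes from a homomorphism
$D\to\check T$. The Weyl group of $C(A)$ is the pointwise stabilizer $W_A$,
and $H^*_{\Q_p}(F(A))=H^*_{\Q_p}(X/T)^{W_A}$.
\item[(e)] Each reflection $s$ has a singular subgroup
$\sigma(s)\le\check T$, with $w\sigma(s)=\sigma(wsw^{-1})$. The Weyl group of
the identity component of $C(A)$ is generated by the $s$ with
$A\le\sigma(s)$. Consequently, if $A\le A'\le\check T$ have the same
pointwise stabilizer and lie in the same singular subgroups, then
$C(A')\to C(A)$ is an equivalence.
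\end{enumerate}

For $A\le\check T$ let $A^\bullet$ be the intersection of $\check T^{W_A}$
with all the $\sigma(s)$ that contain $A$. Let $\cO$ be the category whose
objects are the finitely many groups $A^\bullet$ and whose morphisms are the
restrictions of elements of $W$.

\begin{lemma}\label{toral}
There is a weak equivalence $\cH_n(BX)_1\simeq B(F,\cO,M_n)$.
\end{lemma}

\Proof
Let $A_0$ denote the divisible part of $A\in\Dp$, so that
$\pi_0M_n(A)=(A/A_0)^n$. Decomposing both functors into components expresses
$\cH_n(BX)$ as a bar construction over the category $\cD$ of triples
$(A,\rho,\alpha)$, with $\rho\in[BA,BX]$ and $\alpha\in(A/A_0)^n$. Its
components correspond to those of $\cD$. Let $A_\alpha\le A$ be the preimage
of the subgroup generated by the entries of $\alpha$, and let $\cD_1$ be the
full subcategory of triples for which $\rho$ is toral on $A_\alpha$.

The claim is that $\cD_1$ is the component of the trivial object. It is
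connected, because each object is joined to $(\check T,i,0)$ through
$(A_\alpha,\rho,\alpha)$. A morphism $(A,\rho,\alpha)\to(A',\rho',\alpha')$
maps $A_\alpha$ into $A'_{\alpha'}$, so its source is in $\cD_1$ if its
target is. Conversely, suppose that the source is in $\cD_1$. The
homomorphism $A_\alpha\times A'_0\to A'_{\alpha'}$ is onto. The resulting map
$B(A_\alpha\times A'_0)\to BX$ is adjoint to a map from $BA'_0$ to the
centralizer of the toral map $\rho|A_\alpha$. By (b) and (d) it equals
$i\circ B\psi$ for some $\psi$. By (b), $\psi$ factors through
$A'_{\alpha'}$, and $\rho'$ is toral on $A'_{\alpha'}$. This proves the
claim.

Let $\cD_2\subset\cD_1$ consist of the triples with $\rho$ toral, and let
$\cD_3\subset\cD_2$ consist of those that also have $A=A_\alpha$. The
inclusions of $\cD_3$ in $\cD_1$ and in $\cD_2$ have the right adjoint
$A\mapsto A_\alpha$, and the counits induce equivalences on the relevant
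components of $M_n$. By Lemma \ref{adjoint}(2), $\cD_1$ may be replaced by
$\cD_2$. So $\cH_n(BX)_1$ is equivalent to the bar construction of $F$ and
$M_n$ over the category of toral pairs $(A,\rho)$.

By (c), $\cO$ is a full subcategory of this category, and the inclusion has
the left adjoint $(A,i\circ B\phi)\mapsto\phi(A)^\bullet$. By (b) and (e),
$F$ takes the units to equivalences. Lemma \ref{adjoint}(1) completes the
proof.
\qed

\begin{lemma}\label{free}
If $A\in\cO$ and $P$ is a $p$-subgroup of $\Aut_\cO(A)$, then $F(A)_{hP}$ is
$\F_p$-finite.
\end{lemma}

\Proof
The space $BY=BC(A)_{hP}$ is the classifying space of a $p$-compact group,
namely an extension of $P$ by $C(A)$. Evaluation gives a map $BY\to BX$ with
fiber $F(A)_{hP}$. Suppose that an essential map $u:B\Z/p\to BY$ becomes null
in $BX$. By (a), $u$ does not lift to $BC(A)$, so it identifies $\Z/p$ with a
subgroup of $P$. Thus $u$ is a homotopy fixed point of $\Z/p$ in $BC(A)$,
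which is the same as a map $v:B(A\rtimes\Z/p)\to BX$ extending the
restriction of $i$. By assumption $\Z/p\le\ker v$. As $\ker v$ is normal, it
contains the nontrivial subgroup $[A,\Z/p]$ of $A$. This contradicts
$\ker i=0$. The lemma now follows from (a).
\qed

\medskip\noindent{\bf Proof of Theorem \ref{pcompact}: }
The category $\cO$ is finite, its morphisms are injective, and its
endomorphisms are isomorphisms. By subdivision \cite{Slominska},
$B(F,\cO,M_n)$ is a homotopy colimit, over a finite poset, of spaces
\[
\big(F(A_k)\times M_n(A_0)\big)_{h\Gamma}.
\]
Here $A_0\to\cdots\to A_k$ is a chain of non-isomorphisms, and
$\Gamma\le\Aut_\cO(A_k)$ is its automorphism group. Let $P$ be a Sylow
$p$-subgroup of $\Gamma$. The space $(F(A_k)\times M_n(A_0))_{hP}$ fibers
over $F(A_k)_{hP}$. The fiber is $\F_p$-finite, and $P$ acts unipotently on
its mod $p$ cohomology. So the total space is $\F_p$-finite by Lemma
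\ref{free}. A transfer argument gives the same for $\Gamma$, and the first
assertion follows from Lemma \ref{toral}.

Put $V=H^*_{\Q_p}(X/T)$. By (d),
$H^*_{\Q_p}(F(A))=\Map_W(\Mor(A,\check T),V)$. The skeletal spectral sequence
of $B(F,\cO,M_n)$ therefore has $E_1^s=(V\otimes C^s)^W$, where
\[
C^s=\bigoplus_{A_0\to\cdots\to A_s\to\check T}H^*_{\Q_p}(M_n(A_0)).
\]
The complex $C^\bullet$ computes the derived limits of a contravariant
functor on the category of objects of $\cO$ over $\check T$. That category
has a terminal object, so the cohomology of $C^\bullet$ is
$H^*_{\Q_p}(M_n(\check T))=H^*_{\Q_p}(T^n)$, concentrated in degree $s=0$.
Since taking $W$-invariants is exact over $\Q_p$, the second assertion
follows.
\qed

\begin{remark}
For $X=G\pc$, Theorem \ref{main} identifies $\cH_n(BX)_1$ with
$\Hom(\Z^n,G)_1$ at $p$. In particular $e:\cH_1(BX)\to X$ is then a
$p$-equivalence. It is natural to expect that $e$ is a $p$-equivalence for
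the exotic $p$-compact groups too, but this is not proved here.
\end{remark}

\end{document}
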